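\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\w}{{\bf w}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\kx}{k[{\bf x}]}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of Kuroda's reduction theorem\\
for tame automorphisms in three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuroda proved that, in characteristic zero and for any positive weight, a tame automorphism of the polynomial ring in three variables whose degree is not minimal admits an elementary reduction or a Shestakov-Umirbaev reduction. We give a short and self-contained proof of this theorem. The exceptional configurations are collected into sets called regions. Two properties of regions then replace the long case analysis of the earlier proofs.
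\end{abstract}

\section{Introduction}\label{sect:intro}

Throughout, $k$ is a field of characteristic zero and $\kx=k[x_1,x_2,x_3]$. An automorphism $F$ of the $k$-algebra $\kx$ is written as the triple $(f_1,f_2,f_3)$ of the images of the variables. It is {\it affine} if each $f_i$ has total degree one. It is {\it elementary} if it fixes two variables and adds a polynomial in these two to the third. Composites of affine and elementary automorphisms are called {\it tame}. Composing $F$ on the right with an affine automorphism makes an affine change of $f_1,f_2,f_3$. Composing with an elementary one adds to some $f_i$ a polynomial in the other two components.

In two variables all automorphisms are tame, by Jung~\cite{Jung} and van der Kulk~\cite{Kulk}. Nagata~\cite{Nagata} proposed
\begin{equation}\label{eq:nagata}
(x_1-2x_2t-x_3t^2,\ x_2+x_3t,\ x_3),\qquad t=x_1x_3+x_2^2,
\end{equation}
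as a counterexample in three variables, and Shestakov-Umirbaev~\cite{SU1,SU2} confirmed this. They showed that the total degree of a non-affine tame automorphism can be lowered by one elementary automorphism or by a reduction of one of four exceptional types. Kuroda~\cite[Theorem 2.1]{Ku} extended their criterion to arbitrary positive weights and sharpened it to a single exceptional type, the Shestakov-Umirbaev reduction.

The known proofs of Kuroda's theorem are long. The original one derives twelve properties of a weakened form of the exceptional reduction, and then proves two propositions by a simultaneous induction with many cases; see also the exposition in \cite[Chapter 1]{EKC}. Lamy~\cite{Lamy} recast this argument on a simplicial complex, for the degree given by a monomial order. Kuroda's recent extension to characteristic at least seven~\cite{Kup} follows the line of argument used in characteristic zero.

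Our aim is a short proof of the theorem of \cite{Ku} for all weights. Like Lamy, we consider automorphisms up to affine changes of their components. A step which does not raise the degree is then accounted for by triangular automorphisms, unless it starts from a {\it critical} triple $(f,g,h)$. We attach to the pair $(f,g)$ a set, its {\it region}, which contains the critical triples together with the triples obtained from them by altering $g$ without raising its degree. We prove two facts: a region is stable under triangular changes which do not raise degrees, and a region from which a Shestakov-Umirbaev reduction is possible meets no other region. One short induction then finishes the proof. No result of the papers above is assumed.

Section~\ref{sect:main} states the theorem, and Section~\ref{sect:ineq} proves the two inequalities that we need. Section~\ref{sect:frames} classifies the steps which do not raise the degree. The two facts on regions are established in Section~\ref{sect:regions}, and the theorem in Section~\ref{sect:proof}. Section~\ref{sect:relations} records what is borrowed from earlier work and what is different.

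\section{Main result}\label{sect:main}

Let $\Gamma$ be a totally ordered abelian group, viewed inside $\Q\otimes_{\Z}\Gamma$. Fix $\w=(w_1,w_2,w_3)\in\Gamma^3$ with all $w_i>0$, and put $|\w|=w_1+w_2+w_3$. We grade $\kx$ by giving $x_i$ the degree $w_i$. For $f\ne0$, we write $\deg f$ for the highest degree occurring in $f$, and $f^{\w}$ for the component of that degree. We set $\deg0=-\infty$, and $\deg F=\sum_i\deg f_i$ for a triple $F$. Degrees of nonzero polynomials lie in $\Sigma=\sum_i\Z_{\ge0}w_i$, which is well-ordered by Dickson's lemma. The notation $f\approx g$ means $f\in k^*g$.

Differential forms are graded by giving $dx_i$ the degree $w_i$ as well. Thus $\deg df=\deg f$ for $f\notin k$, and
\[
\deg f\eta=\deg f+\deg\eta,\qquad \deg\eta\wedge\eta'\le\deg\eta+\deg\eta'
\]
for forms $\eta$ and $\eta'$. We abbreviate
\[
\omega(f,g)=\deg df\wedge dg,
\]
which is positive when $f$ and $g$ are algebraically independent. The Jacobian of an automorphism $F$ is a nonzero constant, so
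\begin{equation}\label{eq:jac}
|\w|=\deg df_1\wedge df_2\wedge df_3\le\omega(f_1,f_2)+\deg f_3\le\deg F.
\end{equation}

An automorphism $F$ {\it admits an elementary reduction} if $\deg F\circ E<\deg F$ for some elementary $E$. It {\it admits a Shestakov-Umirbaev reduction} if, after renumbering $f_1,f_2,f_3$, there is an algebraically independent triple $G=(g_1,g_2,g_3)$ satisfying the following conditions of \cite{Ku}:

\medskip

(SU1) $g_1\in f_1+kf_3^2+kf_3$, $g_2\in f_2+kf_3$ and $g_3\in f_3+k[g_1,g_2]$;

(SU2) $\deg f_1\le\deg g_1$ and $\deg f_2=\deg g_2$;

(SU3) $(g_1^{\w})^2\approx(g_2^{\w})^s$ with $s\ge3$ odd;

(SU4) $\deg f_3\le\deg g_1$ and $f_3^{\w}\notin k[g_1^{\w},g_2^{\w}]$;

(SU5) $\deg g_3<\deg f_3$;

(SU6) $\deg g_3<\deg g_1-\deg g_2+\omega(g_1,g_2)$.

\begin{theorem}[Kuroda]\label{thm:main}
Every tame automorphism $F$ of $\kx$ with $\deg F>|\w|$ admits an elementary reduction or a Shestakov-Umirbaev reduction.
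\end{theorem}

We recall from \cite{Ku} how this applies to (\ref{eq:nagata}). Order $\Gamma=\Z^3$ lexicographically, and let $\w$ be the standard basis. The components have degrees $(2,0,3)$, $(1,0,2)$ and $(0,0,1)$. These are pairwise independent, and none lies in the semigroup generated by the other two, so there is no elementary reduction. None lies in $2\Z^3$, so (SU2) and (SU3) cannot both hold. Hence (\ref{eq:nagata}) is not tame.

\section{Inequalities}\label{sect:ineq}

Both lemmas of this section go back to \cite{SU1}, and to \cite{Kuineq} for general weights. We prove them in the form needed here.

Let $f,g\in\kx$ be algebraically independent. We call $(f,g)$ {\it reduced} if $f^{\w}\notin k[g^{\w}]$ and $g^{\w}\notin k[f^{\w}]$. An element $\phi=\sum c_{ij}f^ig^j$ of $k[f,g]$ {\it cancels} if $\deg\phi<\deg f^ig^j$ for some $(i,j)$ with $c_{ij}\ne0$. If $\phi\ne0$ does not cancel, then $\phi^{\w}\in k[f^{\w},g^{\w}]$. The partial derivatives on $k[f,g]$ are denoted by $\partial_f$ and $\partial_g$.

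\begin{lemma}\label{lem:cancel}
Suppose that $(f,g)$ is reduced and $\phi\in k[f,g]$ cancels. Then $(g^{\w})^p\approx(f^{\w})^q$ for some coprime integers $p,q\ge2$, and
\[
\deg\partial_g\phi\ge(p-1)\deg g,\qquad
\deg\phi\ge(p-1)\deg g-\deg f+\omega(f,g)>\omega(f,g).
\]
\end{lemma}

\begin{proof}
Grade $k[X,Y]$ by $\deg X=\deg f$ and $\deg Y=\deg g$. Write $\phi=\Phi(f,g)$, and let $\Phi_0$ be the highest component of $\Phi$, of degree $N$. Since $\phi$ cancels, $\Phi_0(f^{\w},g^{\w})=0$. Hence $\Phi_0$ is not a monomial, and $p\deg g=q\deg f$ for some coprime $p,q\ge1$.

Every homogeneous element of $k[X,Y]$ is a monomial times a binary form in $Y^p$ and $X^q$. Applied to $\Phi_0$, this shows that $c=(g^{\w})^p/(f^{\w})^q$ is algebraic over $k$, so $c\in k^*$. It also shows that a homogeneous polynomial vanishing at $(f^{\w},g^{\w})$ is divisible by $Y^p-cX^q$. Therefore
\[
\Phi_0=(Y^p-cX^q)^m\Psi,\qquad m\ge1,\quad\Psi(f^{\w},g^{\w})\ne0.
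\]
As $(f,g)$ is reduced, $p,q\ge2$. Then $(p-1)q>p$, that is, $(p-1)\deg g>\deg f$.

The $m$-th derivative of $\Phi_0$ in $Y$ does not vanish at $(f^{\w},g^{\w})$, so
\[
\deg\partial_g^m\phi=N-m\deg g\ge m(p-1)\deg g.
\]
For $\xi\in k[f,g]$ we have $df\wedge d\xi=(\partial_g\xi)\,df\wedge dg$, whence
\begin{equation}\label{eq:step}
\deg\xi\ge\deg\partial_g\xi-\deg f+\omega(f,g).
\end{equation}
Taking $\xi=\partial_g^i\phi$ for $1\le i<m$, we get
\[
\deg\partial_g\phi\ge m(p-1)\deg g-(m-1)\deg f\ge(p-1)\deg g.
\]
The bound on $\deg\phi$ follows from (\ref{eq:step}) with $\xi=\phi$.
\end{proof}

\begin{lemma}\label{lem:max}
For algebraically independent $f,g,h\in\kx$, the largest of
\[
\deg f+\omega(g,h),\qquad\deg g+\omega(f,h),\qquad\deg h+\omega(f,g)
\]
occurs at least twice.
\end{lemma}

\begin{proof}
Suppose that the first is larger than both of the others. Choose $D=x_i\,\partial/\partial x_i$ with $\deg Df=\deg f$. Contracting $df\wedge dg\wedge dh$ with $D$ gives
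\[
(Df)\,dg\wedge dh-(Dg)\,df\wedge dh+(Dh)\,df\wedge dg,
\]
which has degree $\deg f+\omega(g,h)$. Contraction with $D$ does not raise degrees, so this is at most $\deg h+\omega(f,g)$, a contradiction.
\end{proof}

\section{Reductions of frames}\label{sect:frames}

We write $\spn{f_1,\dots,f_r}=k+kf_1+\dots+kf_r$. A {\it frame} is a space $V=\spn{f_1,f_2,f_3}$ given by an automorphism. Any triple spanning $V$ in this sense is an automorphism, and is called a {\it basis} of $V$. A {\it plane} of $V$ is a subspace $P=\spn{f,g}$ spanned by two members of a basis. The degree $\omega(P)=\omega(f,g)$ depends only on $P$. The $2$-form of a plane is a $k$-linear combination of the $df_i\wedge df_j$, and its coefficients determine the plane. Consequently:

\medskip

(F) If $\omega(f_1,f_2)<\omega(f_1,f_3)<\omega(f_2,f_3)$, then $\omega(P)\ge\omega(f_1,f_3)$ for every plane $P\ne\spn{f_1,f_2}$ of $\spn{f_1,f_2,f_3}$.

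\medskip

A tuple of nonconstant polynomials $f_i$ is {\it adapted} if the $f_i^{\w}$ are linearly independent. In that case, the highest terms of a linear combination of the $f_i$ never sum to zero. Every plane $P$ of $V$ has an adapted basis, and adjoining an element of $V\setminus P$ of least degree gives an adapted basis of $V$. All adapted bases of $V$ have the same three degrees up to order, because their highest components span the same graded space. Their sum is denoted by $\deg V$. A basis which is not adapted can be lowered in degree by a linear change. Hence $|\w|\le\deg V\le\deg F$ for every basis $F$ of $V$.

Frames $V$ and $V'$ are {\it neighbors along} $P$ if $P$ is a plane of both; we allow $V=V'$. We shall use repeatedly that, if $(f,g,h)$ and $(f,g,h')$ are automorphisms, then $h'\in k^*h+k[f,g]$. Two frames are {\it linked below} $V$ if they have a common neighbor of degree less than $\deg V$.

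Let $(f_1,f_2,f_3)$ be an adapted basis of $V$. A {\it triangular transform} of $V$ is a frame $\spn{f_1+\phi_1,f_2+\phi_2,f_3+\phi_3}$ with
\begin{equation}\label{eq:tri}
\phi_i\in k[\{v\in V\mid\deg v<\deg f_i\}],\qquad\deg\phi_i\le\deg f_i.
\end{equation}
The algebra in (\ref{eq:tri}) is generated by the $f_j$ with $\deg f_j<\deg f_i$. A triangular transform can be written in this way in {\it every} adapted basis. Indeed, it is the image of $V$ under $v\mapsto v+L(v)$, where $L$ is the linear map with $L(1)=0$ and $L(f_i)=\phi_i$, and the conditions (\ref{eq:tri}) hold with $(v,L(v))$ in place of $(f_i,\phi_i)$ for each nonconstant $v\in V$.

We call the transform a {\it triangular reduction} if, in some adapted basis, $\deg(f_i+\phi_i)<\deg f_i$ for one index $i$ and $\phi_j=0$ for $j\ne i$. Its degree is then less than $\deg V$.

\begin{lemma}\label{lem:tri}
{\rm (i)} If an automorphism $F$ admits no elementary reduction, then $F$ is adapted and $\spn{f_1,f_2,f_3}$ has no triangular reduction.

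{\rm (ii)} A triangular reduction and a triangular transform of a frame $V$ are always linked below $V$.
\end{lemma}

\begin{proof}
(i) A linear relation among the $f_i^{\w}$ would give an elementary reduction, so $F$ is adapted. A triangular reduction would give $v=c_0+\sum_ic_if_i$ and a polynomial $\phi$ in the $f_j$ of degree less than $\deg v$, such that $\deg(v+\phi)<\deg v$. Choose $i$ with $c_i\ne0$ and $\deg f_i=\deg v$. Replacing $f_i$ by $(v+\phi)/c_i$ is then an elementary reduction.

(ii) Let $(f,g,h)$ be an adapted basis exhibiting the reduction, with $\deg f\le\deg g\le\deg h$. The transform is $\spn{f,g',h'}$, where $g'\in g+k[f]$ and $h'\in h+k[f,g]$ have degrees at most $\deg g$ and $\deg h$. The reduction is either $\spn{f,g_1,h}$ with $g_1\in g+k[f]$ and $\deg g_1<\deg g$, or $\spn{f,g,h_1}$ with $h_1\in h+k[f,g]$ and $\deg h_1<\deg h$. Accordingly, $\spn{f,g_1,h'}$ or $\spn{f,g',h_1}$ is a common neighbor of degree less than $\deg V$.
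\end{proof}

Put $\theta(f,g)=\deg g-\deg f+\omega(f,g)$. An automorphism $(f,g,h)$ is {\it critical} if $(g^{\w})^2\approx(f^{\w})^s$ for an odd integer $s\ge3$, and
\[
\theta(f,g)\le\deg h\le\deg g,\qquad h^{\w}\notin k[f^{\w},g^{\w}].
\]
A critical triple is adapted.

\begin{proposition}\label{prop:three}
Let $V'$ be a neighbor of $V$ along $P$ with $\deg V'\le\deg V$. Then one of the following holds:

{\rm (a)} $V=\spn{f,g,h}$ and $P=\spn{f,g}$ for a critical triple $(f,g,h)$.

{\rm (b)} $V'$ is a triangular transform of $V$, and $\deg V'=\deg V$.

{\rm (c)} $V'$ is linked below $V$ to a triangular reduction of $V$.
\end{proposition}

\begin{proof}
Take adapted bases $(f,g,h)$ of $V$ and $(f,g,h+\phi)$ of $V'$, with $P=\spn{f,g}$, $\deg f\le\deg g$ and $\phi\in k[f,g]$. Then $\deg(h+\phi)\le\deg h$, so $\deg\phi\le\deg h$. If $\deg g<\deg h$, then either (b) holds, or $V'$ is itself a triangular reduction and (c) holds. So assume that $\deg h\le\deg g$.

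Suppose that $g^{\w}=c(f^{\w})^n$ with $c\in k$. Then $n\ge2$, since the basis is adapted. Thus $\spn{f,g-cf^n,h}$ is a triangular reduction of $V$. It is linked to $V'$ by $\spn{f,g-cf^n,h+\phi}$, and (c) holds.

Suppose that $h^{\w}\in k[f^{\w},g^{\w}]$. Then $h^{\w}=c(f^{\w})^n+c'g^{\w}$ with $c\ne0$ and $n\ge2$, where $c'=0$ unless $\deg g=\deg h$. The basis $(f,g,h-c'g)$ is adapted, so $\spn{f,g,h-c'g-cf^n}$ is a triangular reduction of $V$. It is a neighbor of $V'$, and (c) holds again.

In the remaining case, $(f,g)$ is reduced and $h^{\w}\notin k[f^{\w},g^{\w}]$. If $\phi$ does not cancel, then $\deg(h+\phi)=\deg h$ and $\phi\in k[f]+kg$. Deleting the linear terms of $\phi$ does not change $V'$, and shows that (b) holds. If $\phi$ cancels, Lemma~\ref{lem:cancel} gives
\[
\deg g\ge\deg h\ge\deg\phi\ge(p-1)\deg g-\deg f+\omega(f,g)>(p-2)\deg g.
\]
Hence $p=2$, $q\ge3$ is odd, and $\deg h\ge\theta(f,g)$. This is (a).
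\end{proof}

\section{Analysis of critical triples}\label{sect:regions}

Consider the pairs $(f,g)$ which extend to a critical triple. We declare $(f,g)$ equivalent to $(f',g')$ if $f'\in k^*f+k$ and $g'\in k^*g+\chi$ for some $\chi\in k[f]$ with $\deg\chi<\deg g$. An equivalence class $C$ is called a {\it cusp}. The two degrees, the algebras $k[f,g]$ and $k[f^{\w},g^{\w}]$, and the values $\omega(f,g)$ and $\theta(f,g)$ depend only on $C$. Hence so does the set of $h$ for which $(f,g,h)$ is critical. Two such pairs spanning the same plane are equivalent.

The {\it region} $\Reg(C)$ is the set of frames
\[
V=\spn{f,h,g+\psi},
\]
where $(f,g)\in C$, the triple $(f,g,h)$ is critical, $\psi\in k[f,h]$ and $\deg\psi\le\deg g$. An {\it exit} of $C$ is a frame $\spn{f,g,h_0}$ with $(f,g)\in C$ and $\deg h_0<\theta(f,g)$. A cusp need not have an exit.

We fix notation for a frame $V\in\Reg(C)$ presented as above:
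\[
\deg f=2\delta,\quad\deg g=s\delta,\quad\omega_0=\omega(f,g),\quad\lambda=\omega(f,h),\quad u=g+\psi.
\]
Every element of $V$ has degree at most $s\delta$, and criticality gives
\begin{equation}\label{eq:crit}
\delta\le(s-2)\delta<(s-2)\delta+\omega_0\le\deg h\le s\delta,\qquad\omega_0\le2\delta.
\end{equation}
The pair $(f,h)$ is reduced, since $h^{\w}\notin k[f^{\w}]$ and $\deg f<2\deg h$. By (\ref{eq:jac}),
\begin{equation}\label{eq:notmin}
\deg V>\deg f+\deg h\ge\omega_0+\deg h\ge|\w|.
\end{equation}

If $\partial_h\psi\in k$, then $\psi=ch+\chi$ with $c\in k$ and $\chi\in k[f]$, and $\deg\chi<s\delta$ because $s$ is odd. Replacing $g$ by $g+\chi$, we may then take $u=g$. We call such a presentation {\it inner}. If $\partial_h\psi\notin k$, we call the presentation {\it outer}, and we add an element of $\spn{f,h}$ to $\psi$ to make $(f,h,u)$ adapted. Thus $(f,h,u)$ is an adapted basis of $V$ in both cases.

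\begin{lemma}\label{lem:outer}
For an outer presentation, the following hold.

{\rm (i)} $s=3$, $\deg h\le(3/2)\delta$ and $\deg u>\delta$. If $\deg u\le2\delta$, then $\deg h=(3/2)\delta$. If $\psi$ does not cancel, then $\psi\in kh^2+\spn{f,h}$.

{\rm (ii)} $\omega(P)\ge\delta+\lambda$ for every plane $P\ne\spn{f,h}$ of $V$.
\end{lemma}

\begin{proof}
(i) Since $df\wedge dg\wedge du=(\partial_h\psi)\,df\wedge dg\wedge dh$, we have $\deg\partial_h\psi<\omega_0+\deg u$. With (\ref{eq:crit}), this yields
\begin{equation}\label{eq:key}
s\delta\ge\deg u>\deg\partial_h\psi-\deg h+(s-2)\delta.
\end{equation}

Suppose that $\psi$ does not cancel. The degrees of $fh$ and $h^3$ exceed $s\delta$, so $\psi\in ah^2+kh+k[f]$ with $a\in k^*$. Then $2(s-2)\delta<2\deg h\le s\delta$. Hence $s=3$, $\deg h\le(3/2)\delta$ and $\psi\in ah^2+\spn{f,h}$. In particular,
\begin{equation}\label{eq:caseA}
\partial_f\psi\in k,\qquad\deg\partial_h\psi=\deg h>\delta,
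\end{equation}
and $\deg u>\delta$ by (\ref{eq:key}). If $\deg h<(3/2)\delta$, then $\deg\psi<3\delta$, and so $\deg u=3\delta$.

Suppose that $\psi$ cancels. By Lemma~\ref{lem:cancel}, $(h^{\w})^p\approx(f^{\w})^q$ with coprime $p,q\ge2$, and $\deg\partial_h\psi\ge(p-1)\deg h$. Now (\ref{eq:key}) gives $(p-2)\deg h<2\delta$, so $p\le3$. If $p=2$, then $\deg h=q\delta$ with $q$ odd, and $q=s$ by (\ref{eq:crit}). This forces $(h^{\w})^2\approx(g^{\w})^2$, hence $h^{\w}\approx g^{\w}$, which is excluded. Therefore $p=3$ and $\deg h=(2q/3)\delta<2\delta$. It follows that $q=2$, $\deg h=(4/3)\delta$ and $s=3$, and (\ref{eq:key}) gives $\deg u>(7/3)\delta$. This proves (i). In this case $(\partial_h\psi)\,dh$ has degree at least $4\delta$, which exceeds $\deg d\psi$. So it has the same degree as $(\partial_f\psi)\,df$, and
\begin{equation}\label{eq:caseB}
2\delta\le\deg\partial_f\psi=\deg\partial_h\psi-(2/3)\delta.
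\end{equation}

(ii) By (i) and (\ref{eq:crit}), $\omega_0\le\delta/2$ and $\deg h+\omega_0<\deg g+\lambda$. Lemma~\ref{lem:max} then gives $\omega(g,h)=\delta+\lambda$. We have
\[
du\wedge dh=dg\wedge dh+(\partial_f\psi)\,df\wedge dh,\qquad
df\wedge du=df\wedge dg+(\partial_h\psi)\,df\wedge dh.
\]
Under either (\ref{eq:caseA}) or (\ref{eq:caseB}), we conclude that
\[
\omega(h,u)=\max\{\delta,\deg\partial_f\psi\}+\lambda<\deg\partial_h\psi+\lambda=\omega(f,u).
\]
The assertion follows from (F).
\end{proof}

Here is the first of the two facts announced in the introduction.

\begin{proposition}\label{prop:stable}
Every triangular transform of a frame in $\Reg(C)$ lies in $\Reg(C)$.
\end{proposition}

\begin{proof}
Write the transform as $V'=\spn{f+\phi_1,h+\phi_2,u+\phi_3}$.

First assume that $\deg u\ge\max\{\deg f,\deg h\}$. Then $\phi_1\in k[h]$, $\phi_2\in k[f]$ and $\phi_3\in k[f,h]$, and one of $\phi_1,\phi_2$ is constant. Since $\deg\phi_1\le\deg f<2\deg h$, we have $\phi_1\in\spn{h}$. Hence $V'=\spn{f,h',g+\psi+\phi_3}$ with $h'=h+\phi_2$. As $h^{\w}\notin k[f^{\w},g^{\w}]$, the triple $(f,g,h')$ is again critical. Moreover, $\psi+\phi_3$ lies in $k[f,h]=k[f,h']$ and has degree at most $s\delta$. Thus $V'\in\Reg(C)$.

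Otherwise the presentation is outer, and Lemma~\ref{lem:outer}(i) gives $\delta<\deg u<2\delta$ and $\deg h=(3/2)\delta$. Each $\phi_i$ then lies in $k[u,h]$ and has degree at most $2\delta$. The pair $(u,h)$ is reduced, since it is adapted and each degree is less than twice the other. Suppose that some $\phi_i$ cancels, and apply Lemma~\ref{lem:cancel} to $(u,h)$. We have $q/p<3/2$, because $2\deg h<3\deg u$. So $p\ge3$, and Lemma~\ref{lem:outer}(ii) gives
\[
\deg\phi_i\ge2\deg h-\deg u+\omega(u,h)>3\delta-2\delta+\delta=2\delta,
\]
a contradiction. Hence no $\phi_i$ cancels. Since $u^2$, $uh$ and $h^2$ have degrees greater than $2\delta$, each $\phi_i$ lies in $\spn{u,h}$, and $V'=V$.
\end{proof}

\begin{lemma}\label{lem:exit}
Suppose that $C$ has an exit, and let $V\in\Reg(C)$.

{\rm (i)} For an inner presentation, $\omega(P)>s\delta$ for every plane $P\ne\spn{f,g}$ of $V$.

{\rm (ii)} For an outer presentation, $\omega(P)>s\delta$ for every plane $P$ of $V$. Moreover, $u\in g+kh^2+\spn{f,h}$ and $\deg u\ge4\delta+\omega_0-\deg h>\deg f$.
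\end{lemma}

\begin{proof}
Let $h_0$ be the third member of an exit, scaled so that $h=h_0+\phi$ with $\phi\in k[f,g]$. Since $\deg h_0<\deg h$, we have $\phi^{\w}=h^{\w}\notin k[f^{\w},g^{\w}]$. Thus $\phi$ cancels, and $\deg\partial_g\phi\ge s\delta$ by Lemma~\ref{lem:cancel}. In the identity
\[
df\wedge dh=df\wedge dh_0+(\partial_g\phi)\,df\wedge dg,
\]
the first summand has degree less than $2\delta+\theta(f,g)=s\delta+\omega_0$. Therefore
\begin{equation}\label{eq:lambda}
\lambda\ge s\delta+\omega_0.
\end{equation}

(i) By (\ref{eq:lambda}), $\deg h+\omega_0<\deg g+\lambda$. So $\omega(g,h)=(s-2)\delta+\lambda$ by Lemma~\ref{lem:max}. Hence $\omega_0<\lambda<\omega(g,h)$, and (F) applies.

(ii) By Lemma~\ref{lem:outer}(ii), every plane has $\omega(P)\ge\lambda>s\delta$. Since $\deg\psi\le s\delta<\lambda$, Lemma~\ref{lem:cancel} shows that $\psi$ does not cancel. So $\psi\in kh^2+\spn{f,h}$ by Lemma~\ref{lem:outer}(i). Finally, $\deg u+\deg h\ge\omega(u,h)\ge\delta+\lambda\ge4\delta+\omega_0$, where $\deg h\le(3/2)\delta$.
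\end{proof}

We can now prove the second fact.

\begin{proposition}\label{prop:disjoint}
If $C$ has an exit and $\Reg(C)$ meets $\Reg(C')$, then $C'=C$.
\end{proposition}

\begin{proof}
Let $V$ lie in both regions. We use primed letters for its presentation with respect to $C'$.

Suppose that this presentation is inner. Then $\spn{f',g'}$ is a plane of $V$, and $\omega(f',g')\le\deg f'\le s\delta$ by (\ref{eq:crit}). By Lemma~\ref{lem:exit}, it equals $\spn{f,g}$. Hence $C'=C$.

Suppose that it is outer. By Lemma~\ref{lem:outer}, $\deg h'<\deg f'$, and $\spn{f',h'}$ is the unique plane of $V$ with the least value of $\omega$. If the presentation for $C$ were inner, Lemma~\ref{lem:exit}(i) would give $\spn{f',h'}=\spn{f,g}$. Then $\deg h'=2\delta$ and $\deg f'=s\delta\ge\deg u'$. By Lemma~\ref{lem:outer}(i), $\deg h'=(3/4)\deg f'$, that is, $3s=8$, which is absurd.

Hence both presentations are outer, and $\spn{f',h'}=\spn{f,h}$. It follows that $\deg f'=\deg f$ and $\deg g'=\deg g=3\delta$. Also $u'\in k^*u+\spn{f,h}$, so $g'\in k^*g+k[f,h]$. Consequently $\spn{f',h',g'}$ belongs to $\Reg(C)$. This frame has an inner presentation for $C'$, so $C'=C$ by the first case.
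\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:proof}

Let $\A$ be the smallest set of frames with the following properties:

\medskip

(A1) Every frame of degree $|\w|$ belongs to $\A$.

(A2) A frame belongs to $\A$ if it has a neighbor of smaller degree in $\A$.

(A3) If a cusp $C$ has an exit in $\A$, then $\Reg(C)\subset\A$.

\medskip

\noindent By minimality, each element of $\A$ satisfies the hypothesis of one of these rules.

\begin{proposition}\label{prop:key}
Every neighbor of an element of $\A$ belongs to $\A$.
\end{proposition}

We argue by induction on the degree. Fix $\mu\in\Sigma$, and assume that the proposition holds for the elements of $\A$ of degree less than $\mu$. Applying this hypothesis twice, we obtain:

\medskip

(L) Let $\deg V\le\mu$, and let $V'$ and $V''$ be linked below $V$. If $V'\in\A$ and $\deg V'<\deg V$, then $V''\in\A$.

\begin{claim}\label{claim:1}
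Let $V\in\A$ with $|\w|<\deg V\le\mu$.

{\rm (i)} Either $V$ lies in the region of a cusp with an exit in $\A$, or some triangular reduction of $V$ belongs to $\A$.

{\rm (ii)} Every cusp whose region contains $V$ has an exit in $\A$.
\end{claim}

\begin{proof}
We use induction on $\deg V$. By (\ref{eq:notmin}), frames lying in a region have degree greater than $|\w|$.

(i) This is clear if $V$ satisfies the hypothesis of (A3). Otherwise $V$ has a neighbor $V'\in\A$ of smaller degree, and (a) or (c) of Proposition~\ref{prop:three} holds. In case (c), the triangular reduction belongs to $\A$ by (L).

In case (a), let $C$ be the cusp of $(f,g)$, so that $V\in\Reg(C)$. Choose $h_0\in h+k[f,g]$ of least degree. Then $h_0^{\w}\notin k[f^{\w},g^{\w}]$, and $\deg h_0<\deg h$ because $\deg V'<\deg V$. The frame $V_0=\spn{f,g,h_0}$ is a neighbor of $V'$, so it belongs to $\A$. If $\deg h_0<\theta(f,g)$, then $V_0$ is an exit of $C$. If not, then $(f,g,h_0)$ is critical, so $V_0\in\Reg(C)$. As $\deg V_0<\deg V$, assertion (ii) for $V_0$ provides an exit of $C$ in $\A$.

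(ii) Let $V\in\Reg(C')$. In the first alternative of (i), the cusp equals $C'$ by Proposition~\ref{prop:disjoint}. In the second, the triangular reduction lies in $\Reg(C')$ by Proposition~\ref{prop:stable}, and we apply (ii) to it.
\end{proof}

\begin{claim}\label{claim:2}
If $V\in\A$ and $\deg V=\mu$, then every neighbor $V'$ of $V$ belongs to $\A$.
\end{claim}

\begin{proof}
By (A1) and (A2), we may assume that $|\w|<\deg V'\le\mu$. All triangular transforms of $V$ belong to $\A$. In the first alternative of Claim~\ref{claim:1}(i), this follows from Proposition~\ref{prop:stable} and (A3). In the second, it follows from Lemma~\ref{lem:tri}(ii) and (L). This settles case (b) of Proposition~\ref{prop:three}, and also case (c) by another use of (L).

In case (a), Claim~\ref{claim:1}(ii) shows that the cusp of $(f,g)$ has an exit $\spn{f_0,g_0,h_0}$ in $\A$. Since $\spn{f_0}=\spn{f}$, consecutive terms of
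\[
\spn{f_0,g_0,h_0},\qquad\spn{f,g,h_0},\qquad V'
\]
are neighbors. The first two have degree less than $\mu$, because $\deg h_0<\deg h$. Therefore $V'\in\A$.
\end{proof}

Proposition~\ref{prop:key} is now proved, and hence Claim~\ref{claim:1} holds for every $\mu$.

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}}]
Let $F$ be tame with $\deg F>|\w|$, and suppose that it admits no elementary reduction. Put $V=\spn{f_1,f_2,f_3}$. Composition with an affine or an elementary automorphism replaces a frame by a neighbor, and $\spn{x_1,x_2,x_3}\in\A$. So $V\in\A$ by Proposition~\ref{prop:key}. By Lemma~\ref{lem:tri}(i), $F$ is adapted and $V$ has no triangular reduction. Claim~\ref{claim:1}(i) therefore gives $V\in\Reg(C)$ for a cusp $C$ with an exit. We use the notation of Section~\ref{sect:regions}.

Number the components of $F$ so that $f_3^{\w}\notin kf^{\w}+ku^{\w}$. Since $(f,h,u)$ is adapted, $\deg f_3=\deg h$ and $f_3^{\w}\in k^*h^{\w}+kf^{\w}+ku^{\w}$. In the inner case $u=g$, so $(f,g,f_3)$ is a critical basis of $V$. In the outer case $\deg h<\deg f<\deg u$ by Lemmas~\ref{lem:outer}(i) and~\ref{lem:exit}(ii), so $\spn{f_3}=\spn{h}$ and $u\in g+kf_3^2+\spn{f,f_3}$. Thus, in both cases, $(f,g,f_3)$ is critical and $V$ has an adapted basis $(f,f_3,v)$ with
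\[
v=g+af_3^2,\quad a\in k,\qquad\deg f<\deg v=\deg u\le\deg g.
\]

Comparing this basis with $F$, we may number $f_1$ and $f_2$ so that $\deg f_1=\deg v$ and $\deg f_2=\deg f$. Then $f_2\in\spn{f,f_3}$. As $F$ spans $V$, there are $b,c\in k$ and $\gamma\in k^*$ with
\[
f_2+bf_3\in k^*f+k,\qquad f_1+cf_3\in\gamma v+\spn{f}.
\]
Set $g_2=f_2+bf_3$ and $g_1=f_1-\gamma af_3^2+cf_3$. Then $g_1\in\gamma g+\spn{f}$, so $(g_2,g_1)\in C$. Let $g_3$ be the third member of an exit of $C$, scaled so that $g_3\in f_3+k[g_1,g_2]$.

The triple $G=(g_1,g_2,g_3)$ is an automorphism, and (SU1) and (SU2) hold by construction. Since $(g_2,g_1,f_3)$ is critical, (SU3) and (SU4) hold. Finally,
\[
\deg g_3<\theta(g_2,g_1)\le\deg f_3,
\]
which gives (SU5) and (SU6).
\end{proof}

The triple $G$ just constructed satisfies $\deg G<\deg F$. This is clear in the inner case. In the outer case, (SU6) and Lemma~\ref{lem:exit}(ii) give $\deg g_1+\deg g_3<4\delta+\omega_0\le\deg f_1+\deg f_3$.

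\section{Relations with the earlier proofs}\label{sect:relations}

The plan of defining a class of reducible objects, and showing by induction that it is closed under elementary steps, is that of Shestakov-Umirbaev~\cite{SU2} and Kuroda~\cite{Ku}. Lemma~\ref{lem:cancel} is a special case of the inequality of \cite{SU1,Kuineq}, for which see also V\'en\'ereau~\cite{Ven}. The bound on $\partial_g\phi$ appears for $p=2$ in the proof of \cite[Lemma 3.3]{Ku}. Lemma~\ref{lem:max} is \cite[Lemma 5]{SU1}, extended to weights in \cite[Theorem 5.2]{Kuineq}.

Frames, planes and adapted bases are Lamy's vertices of types 3 and 2 and his good representatives~\cite{Lamy}, here taken for an arbitrary weight. The squares in Lemma~\ref{lem:tri}(ii) also appear in his paper. So does the idea of recognizing an exceptional plane by the minimality of $\omega$, which we use in Proposition~\ref{prop:disjoint}. The estimate (\ref{eq:key}) and the two cases in Lemma~\ref{lem:outer} correspond to computations in \cite[Proposition 5.4]{Ku}. The degrees in Lemma~\ref{lem:exit} correspond to properties (P5) and (P12) there.

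The simplification comes from defining regions without assuming that an exit exists. In \cite{Ku}, the triples admitting an exceptional reduction (Section~4 there) and the triples which must be shown to reduce further (Section~5 and Proposition~6.3 there) are analyzed separately. Here both kinds lie in regions, and Proposition~\ref{prop:stable} treats them at once. By Proposition~\ref{prop:three}, a step which is not accounted for by triangular transforms starts from a critical triple. Such steps need no further analysis, since Proposition~\ref{prop:disjoint} identifies their cusp. The content of \cite[Proposition 6.3]{Ku}, which produces (SU6), thus becomes the short Claim~\ref{claim:1}(ii). Moreover, Proposition~\ref{prop:three} examines one step at a time, so the case analysis of pairs of reductions in \cite[Section 6]{Ku} is reduced to Lemma~\ref{lem:tri}(ii). No distinction according to the rank of $\w$ is needed.

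We do not treat positive characteristic, for which see \cite{Kup}.

\end{document}
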